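\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{{\mathbb S}^{N-1}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title{On the asymptotic symmetry of competitive parabolic\\ Neumann systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salda\~na and Weth proved that bounded solutions of nonautonomous competition-diffusion systems in a ball or an annulus, with Neumann boundary conditions, become foliated Schwarz symmetric with respect to antipodal points as $t\to\infty$, provided the initial data satisfy a reflection inequality. We give a short proof of this theorem, based on the weak maximum principle, the standard $L^q$ estimate and one explicit barrier. It uses no Harnack inequality and no strong maximum principle, and it needs no case distinction for semi-trivial limit profiles. The scalar and cooperative versions follow in the same way.
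\end{abstract}

\section{Introduction}

This note concerns the large time behavior of two competing populations confined to a radially symmetric habitat. The model case is the Lotka-Volterra system
\begin{equation}\label{LV}
\begin{aligned}
(u_i)_t-\mu_i\Delta u_i&=a_i(t)u_i-b_i(t)u_i^2-\alpha_i(t)u_1u_2&&\quad\text{in }B\times(0,\infty),\\
\partial_\nu u_i&=0&&\quad\text{on }\partial B\times(0,\infty),\\
u_i(\cdot,0)&=u_{0,i}\ge0&&\quad\text{in }B,
\end{aligned}
\end{equation}
$i=1,2$. Throughout, $B\subset\R^N$, $N\ge2$, is an open ball or annulus centered at the origin, with outer unit normal $\nu$. In \eqref{LV} the $\mu_i$ are positive constants, and $a_i,b_i,\alpha_i$ are bounded nonnegative functions with $\inf\alpha_i>0$. All solutions are classical, with components in $C^{2,1}(\overline B\times(0,\infty))\cap C(\overline B\times[0,\infty))$. The omega limit set $\omega(u)$ of a scalar or vector valued function $u$ consists of all uniform limits on $\overline B$ of sequences $u(\cdot,t_n)$ with $t_n\to\infty$.

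For $e$ in the unit sphere $\Sn$ let
\[
H(e):=\{x\in\R^N: x\cdot e=0\},\quad B(e):=\{x\in B: x\cdot e>0\},\quad \sigma_e(x):=x-2(x\cdot e)e .
\]
A function $z\in C(\overline B)$ is \emph{foliated Schwarz symmetric with respect to} $p\in\Sn$ (see \cite{smets}) if it depends only on $|x|$ and on the angle between $x$ and $p$, and is nonincreasing in this angle. Equivalently,
\begin{equation}\label{FSS}
z(x)\ge z(y)\qquad\text{for all $x,y\in B$ with $|x|=|y|$ and $x\cdot p\ge y\cdot p$.}
\end{equation}
The four theorems below are due to Salda\~na and Weth \cite[Theorems 1.1--1.4]{SW}. The contribution of this note is their proof.

\begin{theo}\label{thm:LV}
Let $u=(u_1,u_2)$ be a bounded solution of \eqref{LV} whose initial data satisfy
\begin{itemize}
\item[\rm(h0)] for some $e_0\in\Sn$, neither $u_{0,1}$ nor $u_{0,2}$ is invariant under $\sigma_{e_0}$, and
\[
u_{0,1}\ge u_{0,1}\circ\sigma_{e_0},\qquad u_{0,2}\le u_{0,2}\circ\sigma_{e_0}\qquad\text{in }B(e_0).
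\]
\end{itemize}
Then one can find $p\in\Sn$ such that, for all $(z_1,z_2)\in\omega(u)$, the functions $z_1$ and $z_2$ are foliated Schwarz symmetric with respect to $p$ and $-p$, respectively.
\end{theo}

The general statements allow for variable diffusion. Let $I_B:=\{|x|:x\in\overline B\}$. We call $\mu\in C^1(I_B\times(0,\infty))$ \emph{admissible} if $\mu\ge\mu_*$ and $\|\mu\|_{C^1}\le\mu^*$ for some positive constants $\mu_*,\mu^*$. The simplest setting is the scalar problem
\begin{equation}\label{scalar}
u_t-\mu(|x|,t)\Delta u=f(t,|x|,u)\ \text{ in }B\times(0,\infty),\qquad \partial_\nu u=0\ \text{ on }\partial B\times(0,\infty).
\end{equation}

\begin{theo}\label{thm:scalar}
Let $\mu$ be admissible, let $f(t,r,v)$ be locally Lipschitz in $v\in\R$, uniformly in $(t,r)$, and let $f(\cdot,\cdot,0)$ be bounded. Let $u$ be a bounded solution of \eqref{scalar} such that $u_0:=u(\cdot,0)$ satisfies $u_0\ge u_0\circ\sigma_{e_0}$ and $u_0\not\equiv u_0\circ\sigma_{e_0}$ in $B(e_0)$ for some $e_0\in\Sn$. Then all elements of $\omega(u)$ are foliated Schwarz symmetric with respect to a common $p\in\Sn$.
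\end{theo}

The main result deals with the competitive system
\begin{equation}\label{comp}
\begin{aligned}
(u_i)_t-\mu_i(|x|,t)\Delta u_i&=f_i(t,|x|,u_i)-\alpha_i(|x|,t)u_1u_2&&\quad\text{in }B\times(0,\infty),\\
\partial_\nu u_i&=0&&\quad\text{on }\partial B\times(0,\infty),\\
u_i(\cdot,0)&=u_{0,i}\ge0&&\quad\text{in }B,
\end{aligned}
\end{equation}
under the following hypotheses for $i=1,2$.
\begin{itemize}
\item[(h1)] $f_i:[0,\infty)\times I_B\times[0,\infty)\to\R$ is locally Lipschitz in the last variable, uniformly in the other two, and $f_i(\cdot,\cdot,0)\equiv0$.
\item[(h2)] $\mu_i$ is admissible.
\item[(h3)] $\alpha_*\le\alpha_i\le\alpha^*$ on $I_B\times(0,\infty)$ for some positive constants $\alpha_*,\alpha^*$.
\end{itemize}
In view of the domain of $f_i$, solutions of \eqref{comp} are nonnegative by definition.

\begin{theo}\label{thm:main}
If {\rm(h0)--(h3)} hold, then the conclusion of Theorem~\ref{thm:LV} is true for every bounded solution $u=(u_1,u_2)$ of \eqref{comp}.
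\end{theo}

This contains Theorem~\ref{thm:LV}, because bounded solutions of \eqref{LV} are nonnegative by the weak maximum principle. Hypothesis (h2) is slightly weaker than in \cite{SW}, where $\mu_i$ is assumed to be bounded in $C^{2,1}$.

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{SW}; see also the thesis \cite{thesis}. It builds on the parabolic rotating plane method of \cite{SW12}, and it was later adapted to Dirichlet systems in \cite{saldana}. Scalar problems in unbounded domains are treated in \cite{FSW}. For the underlying moving plane techniques see Pol\'a\v cik \cite{polacik} and F\"oldes and Pol\'a\v cik \cite{FP}. All of these papers rely on parabolic Harnack inequalities.

We keep the framework of \cite{SW}. One passes to a cooperative system for the differences between $u_i$ and $u_i\circ\sigma_e$, bounds these differences from below by a multiple of $x\cdot e$, and then perturbs $e$. The idea of normalizing a component that may die out also comes from there. The simplification lies in the three steps that carry the work.

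The first is the linear lower bound, which must hold up to the corners of $B(e)$. In \cite{SW} it is obtained by extending the solution across $\partial B$ by inversion, applying a weak Harnack inequality to the resulting strong supersolution, and adding a local barrier. We use instead one explicit barrier on the whole half domain, built from the function $(x\cdot e)/|x-\sigma_e(y)|^2$ (Lemma~\ref{hopf}).

The second is the treatment of semi-trivial limit profiles $(z_1,0)$ and $(0,z_2)$. In \cite{SW} it takes a second Harnack inequality and a contradiction argument with two cases. We normalize each component by its mass, which is controlled by integrating the equation. The coupling term then serves as the source in a second application of Lemma~\ref{hopf}, and no cases arise.

The third is the passage from reflection inequalities to symmetry, for which \cite{SW} quotes a characterization from \cite{SW12}. We obtain the axis directly as the direction of $\int_Bx\,z(x)\,dx$ for a limit profile $z$ (Proposition~\ref{geometry}).

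Apart from these arguments, the proof needs only two textbook facts, stated at the beginning of Section~\ref{sec:prelim}. It applies equally to cooperating species.

\begin{theo}\label{thm:coop}
Replace $-\alpha_iu_1u_2$ by $+\alpha_iu_1u_2$ in \eqref{comp}, reverse the inequality for $u_{0,2}$ in {\rm(h0)}, and keep the other assumptions of Theorem~\ref{thm:main}. Then both components of all elements of $\omega(u)$ are foliated Schwarz symmetric with respect to a common $p\in\Sn$.
\end{theo}

Section~\ref{sec:prelim} contains the maximum principle and the geometric part of the argument. The barrier and a perturbation lemma are given in Section~\ref{sec:hopf}. Theorems~\ref{thm:scalar}, \ref{thm:main} and \ref{thm:coop} are proved in Sections~\ref{sec:scalar}, \ref{sec:comp} and \ref{sec:coop}, respectively. Section~\ref{sec:comp} does not depend on Section~\ref{sec:scalar}.

\section{Preliminaries}\label{sec:prelim}

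For a function $v$ of $x$, or of $(x,t)$, we write
\[
v^e:=v-v\circ\sigma_e,
\]
where $\sigma_e$ acts on the space variable. The boundary of $B(e)$ consists of the flat part $\Sigma_1(e):=\overline B\cap H(e)$ and the curved part $\Sigma_2(e):=\{x\in\partial B:x\cdot e>0\}$. The function $v^e$ vanishes on $\Sigma_1(e)$, and it satisfies the Neumann condition on $\partial B$ if $v$ does. We put $Q_\tau:=\overline B\times[\tau-1,\tau]$. The letters $\mu,\mu_i$ denote admissible coefficients, evaluated at $(|x|,t)$. Constants may depend on $B,\mu_*,\mu^*$ without mention, but \emph{never on the direction $e$ or the time $\tau$}.

We quote two standard facts. First, fix $q>N+2$. There are $\gamma\in(0,1)$ and $C>0$ such that
\begin{equation}\label{reg}
\|v\|_\tau:=\|v\|_{C^\gamma(Q_\tau)}+\|\nabla v\|_{C^\gamma(Q_\tau)}
\le C\,\bigl\|\,|v|+|v_t-\mu\Delta v|\,\bigr\|_{L^q(B\times(\tau-2,\tau))}
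\end{equation}
for all $\tau\ge3$ and all $v\in C^{2,1}(\overline B\times[\tau-2,\tau])$ with $\partial_\nu v=0$ on $\partial B$. Here $C^\gamma$ is the usual H\"older space in the variables $(x,t)$. This is the $W^{2,1}_q$ estimate for the Neumann problem (\cite[Theorem 7.35]{lieberman}, see also \cite{DHP}), applied after a cutoff in time and followed by the Sobolev embedding \cite[Chapter II, Lemma 3.3]{LSU}. The same estimate is used in \cite{SW}. Second, every $v\in C^{1,\gamma}(\overline B)$ has an extension to $\R^N$ whose $C^{1,\gamma}$ norm is at most $C\|v\|_{C^{1,\gamma}(\overline B)}$, see \cite[Lemma 6.37]{GT}.

We use the weak maximum principle in the following form, and we include the usual truncation proof.

\begin{lemma}\label{mp}
Let $w_1,\dots,w_n\in C^{2,1}(\overline{B(e)}\times(a,b])\cap C(\overline{B(e)}\times[a,b])$ satisfy
\[
(w_i)_t-\mu_i\Delta w_i\ge\sum_jc_{ij}w_j\ \text{ in }B(e),\qquad w_i\ge0\ \text{ on }\Sigma_1(e),\qquad\partial_\nu w_i\ge0\ \text{ on }\Sigma_2(e)
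\]
for $a<t\le b$, where the $c_{ij}$ are bounded and $c_{ij}\ge0$ for $i\ne j$. If all $w_i$ are nonnegative at $t=a$, then they are nonnegative for $a\le t\le b$.
\end{lemma}

\begin{proof}
Let $w_i^-:=\max\{-w_i,0\}$. Then $c_{ij}w_jw_i^-\ge-|c_{ij}|w_j^-w_i^-$ for all $i,j$, and
\[
\int_{B(e)}w_i^-\Delta w_i=\int_{B(e)}|\nabla w_i^-|^2+\int_{\Sigma_2(e)}w_i^-\partial_\nu w_i\ge0 .
\]
Multiply the $i$-th inequality by $w_i^-/\mu_i$, integrate and sum. Since $(1/\mu_i)_t$ is bounded, the function $E(t):=\sum_i\int_{B(e)}(w_i^-)^2/\mu_i$ satisfies $E'\le CE$. As $E(t)\to0$ for $t\to a$, we get $E\equiv0$.
\end{proof}

The description of foliated Schwarz symmetry by reflection inequalities goes back to Brock \cite{brock}. The next statement is essentially \cite[Corollary 2.6]{SW}; we prove it directly.

\begin{prop}\label{geometry}
Let $\cU\subset C(\overline B)$, and let $\cN\subset\Sn$ have nonempty interior. Suppose that every $z\in\cU$ satisfies
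\[
z^e\ge0\ \text{ in $B(e)$ for }e\in\cN,\qquad z^e\equiv0\ \text{ for }e\in\partial\cN,
\]
where interior and boundary are taken in $\Sn$. Then all $z\in\cU$ are foliated Schwarz symmetric with respect to a common $p\in\Sn$.
\end{prop}

\begin{proof}
Suppose first that $\zeta^{\tilde e}\not\equiv0$ for some $\zeta\in\cU$ and $\tilde e\in\cN$. The vector $m:=\int_Bx\,\zeta(x)\,dx$ satisfies
\[
m\cdot e=\int_{B(e)}(x\cdot e)\,\zeta^e(x)\,dx\qquad\text{for all }e\in\Sn .
\]
Hence the hemisphere $\{e:m\cdot e>0\}$ contains $\tilde e$ and misses $\partial\cN$. Being connected, it lies in $\cN$. Put $p:=m/|m|$. By continuity, $z^e\ge0$ in $B(e)$ whenever $z\in\cU$ and $p\cdot e\ge0$. For distinct $x,y$ as in \eqref{FSS}, the direction $e=(x-y)/|x-y|$ satisfies $p\cdot e\ge0$, $x\in B(e)$ and $\sigma_e(x)=y$. Thus $z(x)\ge z(y)$.

Otherwise every $z\in\cU$ is invariant under $\sigma_e$ for all $e\in\cN$. Given $x\in B\setminus\{0\}$, choose an interior point $e$ of $\cN$ with $\bar x:=\sigma_e(x)\ne x$. Every $y$ near $x$ with $|y|=|x|$ equals $\sigma_{e'}(\bar x)$, where $e'=\pm(y-\bar x)/|y-\bar x|$ is near $e$. Hence $z(y)=z(\bar x)=z(x)$. Since spheres are connected, $z$ is radial, and any $p$ will do.
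\end{proof}

We now state the rotating plane argument in a form that serves all our theorems.

\begin{coro}\label{rotating}
Let $v_1,\dots,v_n\in C(\overline B\times[0,\infty))$, and for $t\ge0$ let
\[
\cN_t:=\{e\in\Sn:\ v_i^e(\cdot,t)\ge0\text{ in $B(e)$ for all }i\}.
\]
Assume the following.
\begin{itemize}
\item[\rm(i)] There is $e_0\in\cN_0$ with $v_1^{e_0}(\cdot,3)\not\equiv0$.
\item[\rm(ii)] $\cN_s\subset\cN_t$ for $0\le s\le t$.
\item[\rm(iii)] For every $k>0$ there is $\rho>0$ with this property: if
\begin{equation}\label{large}
\tau\ge3,\qquad e\in\cN_{\tau-1},\qquad \|v_j^e(\cdot,\tau)\|_{L^\infty(B)}\ge k\ \text{ for some }j,
\end{equation}
then $\cN_\tau$ contains all $e'\in\Sn$ with $|e'-e|<\rho$.
\end{itemize}
Then all elements of $\cU:=\bigcup_i\omega(v_i)$ are foliated Schwarz symmetric with respect to a common $p\in\Sn$.
\end{coro}

\begin{proof}
We apply Proposition~\ref{geometry} with $\cN:=\bigcup_t\cN_t$. By (i), (ii) and (iii) with $\tau=3$, the point $e_0$ is interior to $\cN$. By (ii), $z^e\ge0$ in $B(e)$ for $z\in\cU$ and $e\in\cN$.

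Suppose that $\|z^{\hat e}\|_{L^\infty(B)}>k>0$ for some $\hat e\in\partial\cN$ and $z\in\omega(v_j)$. Take $\rho$ from (iii), and choose $e\in\cN$ so close to $\hat e$ that $|e-\hat e|<\rho$ and $\|z^e\|_{L^\infty(B)}>k$. By (ii) and the definition of $\omega(v_j)$, \eqref{large} holds for some large $\tau$. Then $\hat e$ is interior to $\cN$ by (iii), a contradiction.
\end{proof}

\begin{remark}\label{rescale}
In each application we are given $e_0\in\cN_0$ with $v_1^{e_0}(\cdot,0)\not\equiv0$. By continuity, $v_1^{e_0}(\cdot,3\eps)\not\equiv0$ for some $\eps>0$. The function $u(x,\eps t)$ has the same omega limit set as $u$, and it solves a problem of the same form, with data $\eps\mu_i(r,\eps t)$, $\eps f_i(\eps t,r,v)$, $\eps\alpha_i(r,\eps t)$ that satisfy the same hypotheses. We make this change of variables at the outset, so that (i) holds and only (ii) and (iii) need to be checked.
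\end{remark}

\section{A Hopf type lemma and a perturbation estimate}\label{sec:hopf}

The following lemma shows that a source of definite size, wherever it is located, forces linear growth away from $H(e)$ on the whole half domain.

\begin{lemma}\label{hopf}
For $k,K,M>0$ there is $\kappa>0$ with the following property. Let $e\in\Sn$ and $\tau\ge3$. Let $w\in C^{2,1}(Q_\tau)$ satisfy $\partial_\nu w=0$ on $\partial B$ and
\[
w\ge0,\qquad\cL w:=w_t-\mu\Delta w+Mw\ge g\ge0\qquad\text{in }B(e)\times[\tau-1,\tau],
\]
where $\|g\|_{C^\gamma(Q_\tau)}\le K$, $g(\cdot,\tau)=0$ on $\Sigma_1(e)$ and $\sup_{B(e)}g(\cdot,\tau)\ge k$. Then
\[
w(x,\tau)\ge\kappa\,x\cdot e\qquad\text{for all }x\in B(e).
\]
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$ with $K(3\delta)^\gamma\le k/2$, and pick $y\in\overline{B(e)}$ with $g(y,\tau)\ge k$. Then
\begin{equation}\label{source}
g(x,t)\ge k/2\qquad\text{for $x\in\overline B$ with $|x-y|\le2\delta$ and $t\in[\tau-\delta,\tau]$.}
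\end{equation}
The sphere $\{|x|=|y|\}$ contains a point of $\Sigma_1(e)$ within distance $2\,y\cdot e$ of $y$. Since $g(\cdot,\tau)$ vanishes there, $y\cdot e>\delta$. For $x\in\overline{B(e)}$ put
\[
h:=x-\sigma_e(y),\qquad\xi(x):=\frac{x\cdot e}{|h|^2}.
\]
We have $|h|\le d:=\operatorname{diam}B$ and $|h|\ge h\cdot e=x\cdot e+y\cdot e\ge x\cdot e+\delta$. Hence $0\le\xi\le1/\delta$, and $\nabla\xi$, $\Delta\xi$ are bounded independently of $y$ and $e$. From $\nabla\xi=|h|^{-2}e-2(x\cdot e)|h|^{-4}h$ and the identities
\[
|h|^2-4(x\cdot e)(y\cdot e)=|x-y|^2,\qquad|h|^2-2\,x\cdot h=|y|^2-|x|^2
\]
we obtain
\begin{equation}\label{xi}
|\nabla\xi|=\frac{|x-y|}{|h|^3},\qquad x\cdot\nabla\xi=\frac{(x\cdot e)(|y|^2-|x|^2)}{|h|^4}.
\end{equation}
On the outer boundary sphere, $\nu=x/|x|$ and $|x|\ge|y|$. On the inner one, if there is one, $\nu=-x/|x|$ and $|x|\le|y|$. Thus $\partial_\nu\xi\le0$ on $\Sigma_2(e)$.

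For $\lambda>0$ define
\[
\psi(x,t):=\exp\Bigl(\lambda\Bigl(\xi(x)-\frac{\tau-t}{\delta^2}\Bigr)\Bigr)-1\qquad\text{on }\overline{B(e)}\times[\tau-\delta,\tau].
\]
Then $\psi\le0$ at $t=\tau-\delta$ and on $\Sigma_1(e)$, $\partial_\nu\psi\le0$ on $\Sigma_2(e)$, and
\[
\cL\psi=(\psi+1)\bigl(\lambda\delta^{-2}-\lambda\mu\Delta\xi-\lambda^2\mu|\nabla\xi|^2+M\bigr)-M .
\]
By \eqref{xi}, $|\nabla\xi|\ge\delta/d^3$ where $|x-y|\ge\delta$. We can therefore fix $\lambda$, depending only on $\delta$ and $M$, such that $\cL\psi\le0$ there. Next we fix $\eps>0$, again depending only on $\delta$ and $M$, such that $\eps\cL\psi\le k/2$ everywhere. By \eqref{source}, $\cL(w-\eps\psi)\ge0$ in $B(e)\times[\tau-\delta,\tau]$. Lemma~\ref{mp} gives $w\ge\eps\psi$, and so
\[
w(x,\tau)\ge\eps\lambda\,\xi(x)\ge\eps\lambda d^{-2}\,x\cdot e.\qedhere
\]
\end{proof}

\begin{remark}
Exponentiating a function with nonvanishing gradient is Hopf's classical device. Weights whose critical points lie in a prescribed small set are familiar from the Carleman estimates of Fursikov and Imanuvilov \cite{FI}. The choice of $\xi$ has a geometric explanation: $\xi$ is a decreasing function of the distance to $y$ in the hyperbolic metric of the half space $\{x\cdot e>0\}$, and in this metric both half balls and half annuli are convex.
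\end{remark}

A linear lower bound allows us to tilt the hyperplane, as in \cite[Lemma 3.3]{SW}.

\begin{lemma}\label{perturb}
For $\kappa,K>0$ there is $\rho>0$ with the following property. If $\|v\|_{C^{1,\gamma}(\overline B)}\le K$ and $v^e(x)\ge\kappa\,x\cdot e$ in $B(e)$, then $v^{e'}\ge0$ in $B(e')$ for all $e'\in\Sn$ with $|e'-e|<\rho$.
\end{lemma}

\begin{proof}
Extend $v$ to $\R^N$ with $C^{1,\gamma}$ norm at most $CK$. For $x\in B$ and $e'\in\Sn$ we have
\[
v^{e'}(x)=(x\cdot e')\,D(x,e'),\qquad D(x,e'):=2\int_0^1e'\cdot\nabla v\bigl(x-2s(x\cdot e')e'\bigr)\,ds .
\]
The function $D(\cdot,e)$ is continuous and invariant under $\sigma_e$, so $D(\cdot,e)\ge\kappa$ in all of $B$. Since $|D(x,e')-D(x,e)|\le C'K|e'-e|^\gamma$, it suffices to take $\rho$ with $C'K\rho^\gamma\le\kappa$.
\end{proof}

\section{The scalar problem}\label{sec:scalar}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
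We use Corollary~\ref{rotating} and Remark~\ref{rescale} with $n=1$ and $v_1=u$. Since $u$ and $f(t,|x|,u)$ are bounded, \eqref{reg} shows that $\|u\|_\tau$ is bounded for $\tau\ge3$. Moreover $u^e_t-\mu\Delta u^e=c\,u^e$ with $|c|\le L$, where $L$ is a Lipschitz constant of $f$ on the range of $u$. Thus (ii) follows from Lemma~\ref{mp}. If \eqref{large} holds, then Lemma~\ref{hopf} applies with $w=g=u^e$ and $M=L+1$. It gives $u^e(x,\tau)\ge\kappa\,x\cdot e$ in $B(e)$, and Lemma~\ref{perturb} yields (iii).
\end{proof}

\section{Proof of the main result}\label{sec:comp}

Let $u$ be as in Theorem~\ref{thm:main}, with time rescaled according to Remark~\ref{rescale}. From now on constants may also depend on $u$ and the data. Choose $S$ with $0\le u_1,u_2\le S$, let $L$ be a Lipschitz constant of $f_1$ and $f_2$ on $[0,S]$, and put $M:=L+2\alpha^*S+1$. By (h1) and (h3),
\begin{equation}\label{homog}
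|(u_i)_t-\mu_i\Delta u_i|\le Mu_i\qquad\text{in }B\times(0,\infty).
\end{equation}
A component may tend to zero along a sequence of times. We therefore measure it against its weighted mass
\[
\beta_i(t):=\int_B\frac{u_i(x,t)}{\mu_i(|x|,t)}\,dx,\qquad t>0 .
\]
The next estimate follows from \eqref{reg} by the usual interpolation and absorption.

\begin{lemma}\label{mass}
The functions $\beta_i$ are positive, and there is $K>0$ such that
\[
\|u_i\|_\tau\le K\beta_i(\tau)\quad\text{and}\quad\|u_i\|_\tau\le K\qquad\text{for }\tau\ge3,\ i=1,2.
\]
\end{lemma}

\begin{proof}
We omit the index $i$. Since $\int_B\Delta u=0$, we have
\[
|\beta'|=\Bigl|\int_B\Bigl(\frac{u_t-\mu\Delta u}{\mu}-\frac{\mu_tu}{\mu^2}\Bigr)\Bigr|\le\Bigl(M+\frac{\mu^*}{\mu_*}\Bigr)\beta .
\]
By (h0), $\beta(t)>0$ for small $t$. Hence $\beta>0$ everywhere, and $\beta(t)\le C\beta(\tau)$ whenever $|t-\tau|\le2$. Let
\[
R(T):=\max_{1\le t\le T}\frac{\|u(\cdot,t)\|_{L^\infty(B)}}{\beta(t)}<\infty .
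\]
For $1\le t\le T$ we have $\int_Bu(\cdot,t)^q\le\mu^*R(T)^{q-1}\beta(t)^q$. Therefore \eqref{reg} and \eqref{homog} give
\[
\|u\|_\tau\le C\,R(T)^{1-1/q}\beta(\tau)\qquad\text{for }3\le\tau\le T,
\]
with $C$ independent of $T$. In particular $R(T)\le R(3)+CR(T)^{1-1/q}$, so $R$ is bounded. This proves the first inequality. The second follows after enlarging $K$, because $\beta$ is bounded.
\end{proof}

Next we linearize. For $e\in\Sn$ put
\[
U_1:=u_1,\qquad U_2:=u_2\circ\sigma_e,\qquad w_i:=U_i-U_i\circ\sigma_e,
\]
so that $w_1=u_1^e$ and $w_2=-u_2^e$. Subtracting the reflected equations from \eqref{comp} and using $(u_1u_2)^e=U_2w_1-U_1w_2$, we obtain
\begin{equation}\label{linear}
(w_i)_t-\mu_i\Delta w_i=c_iw_i+\alpha_iU_i\,w_{3-i}\qquad\text{with }|c_i|\le L+\alpha^*S .
\end{equation}
Here $c_i$ is a difference quotient of $f_i$ minus $\alpha_iU_{3-i}$. Since $c_i+M\ge1+\alpha_*U_i$, it follows that
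\begin{equation}\label{key}
(w_i)_t-\mu_i\Delta w_i+Mw_i\ge w_i+\alpha_*U_i\,(w_1+w_2)\qquad\text{wherever }w_1,w_2\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Corollary~\ref{rotating} to $(v_1,v_2):=(u_1,-u_2)$, so that $v_i^e=w_i$. Condition (i) holds by (h0) and Remark~\ref{rescale}, and (ii) follows from \eqref{linear} and Lemma~\ref{mp}.

To prove (iii), fix $k>0$ and let $\tau,e,j$ be as in \eqref{large}. By (ii), $w_1,w_2\ge0$ in $B(e)\times[\tau-1,\tau]$, so \eqref{key} holds there. Moreover $\sup_{B(e)}w_j(\cdot,\tau)\ge k$, because $w_j$ is odd under $\sigma_e$, and $\|w_j\|_{C^\gamma(Q_\tau)}\le2K$ by Lemma~\ref{mass}. Lemma~\ref{hopf} with $w=g=w_j$ gives $\kappa_1>0$ such that
\begin{equation}\label{first}
w_j(x,\tau)\ge\kappa_1\,x\cdot e\qquad\text{in }B(e).
\end{equation}

Now let $i\in\{1,2\}$ be arbitrary, and put $V:=U_i/\beta_i(\tau)$. Then $\|V\|_{C^\gamma(Q_\tau)}\le K$ by Lemma~\ref{mass}, and $\int_BV(\cdot,\tau)\ge\mu_*$ by the definition of $\beta_i$. Since $w_i\ge0$ in $B(e)$, at least half of this integral comes from $B(e)$. Fix $\eta>0$ so small that the slab $\{x\in B:0<x\cdot e<\eta\}$ has measure at most $\mu_*/(4K)$. The slab contributes at most $\mu_*/4$ to the integral, so \eqref{first} yields
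\[
\int_{B(e)}V(x,\tau)\,w_j(x,\tau)\,dx\ge\kappa_1\eta\int_{B\cap\{x\cdot e\ge\eta\}}V(x,\tau)\,dx\ge\frac{\kappa_1\eta\mu_*}{4}.
\]
Consequently $g:=\alpha_*Vw_j$, which vanishes on $\Sigma_1(e)$, satisfies
\[
\|g\|_{C^\gamma(Q_\tau)}\le2\alpha_*K^2,\qquad\sup_{B(e)}g(\cdot,\tau)\ge\frac{\alpha_*\kappa_1\eta\mu_*}{4|B|}.
\]
Dividing \eqref{key} by $\beta_i(\tau)$, we see that Lemma~\ref{hopf} applies to $w=w_i/\beta_i(\tau)$ with this $g$. Hence there is $\kappa_2>0$, independent of $e$ and $\tau$, such that
\[
\frac{v_i^e(x,\tau)}{\beta_i(\tau)}\ge\kappa_2\,x\cdot e\qquad\text{in }B(e),\quad i=1,2 .
\]
By Lemma~\ref{mass}, both functions $v_i(\cdot,\tau)/\beta_i(\tau)$ have $C^{1,\gamma}$ norm at most $K$. Applying Lemma~\ref{perturb} to them proves (iii).

Corollary~\ref{rotating} now provides $p\in\Sn$ such that $z_1$ and $-z_2$ satisfy \eqref{FSS} for all $(z_1,z_2)\in\omega(u)$. For $z_2$, this is foliated Schwarz symmetry with respect to $-p$.
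\end{proof}

\section{The cooperative case}\label{sec:coop}

\begin{proof}[Proof of Theorem~\ref{thm:coop}]
Inequality \eqref{homog}, and with it Lemma~\ref{mass}, does not depend on the sign of the coupling. Take $v_i:=U_i:=u_i$ and $w_i:=u_i^e$ for both $i$. The identity
\[
(u_1u_2)^e=U_i\,w_{3-i}+(u_{3-i}\circ\sigma_e)\,w_i
\]
leads again to \eqref{linear}, with the same bound on $c_i$, and hence to \eqref{key}. The verification of (i)--(iii) in Section~\ref{sec:comp} applies without change, and Corollary~\ref{rotating} gives the claim.
\end{proof}

\end{document}
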